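# Weakly dependent functional data in random order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Results for independent functional observations are usually carried over to time series one procedure at a time. We show that this can be done at once for all procedures that ignore the order of the observations. For broad classes of weakly dependent sequences, the randomly permuted sample and an i.i.d. sample with the same marginal law are mutually contiguous, and the limiting likelihood ratio is determined by the long-run covariance. Every i.i.d. rate of convergence in probability therefore remains valid, and every i.i.d. limit law is modified by the same explicit change of measure. This holds for the full sample of bounded $L^2$–$m$-approximable curves measured with Gaussian error. It also holds for all but $o(n)$ observations of a nondegenerate absolutely regular sequence, under a polynomial mixing rate and integrability of the joint densities. For Markov models, including Gaussian functional autoregressions with square summable canonical correlations, the rates carry over to the full sample. We also show that a fixed proportion of a mixing sequence, put in random order, is close in total variation to an i.i.d. sample.

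## 1. Introduction

Most of the theory of functional data analysis assumes independent curves, while many data sets are time series. Hörmann and Kokoszka [10] asked which results for independent curves survive weak dependence, and how the others must be changed. They introduced $L^p$–$m$-approximability and examined four procedures. Later work has proceeded in the same way, with separate arguments for eigenfunctions [14], regression [9], sparsely observed curves [17] and many other problems. A pattern is visible. Rates of convergence do not change, root-$n$ limits acquire a long-run variance, and the limit laws of smoothers are unaffected. The last phenomenon goes back to Robinson [16] and is called whitening by windowing in Hart [8].

We prove a theorem behind this pattern. It concerns all *symmetric* statistics, those that are unchanged when the observations are permuted. No smoothness, linearization or entropy condition is placed on the statistic. Informally:

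> Once its order is forgotten, a weakly dependent sample is asymptotically an i.i.d. sample, reweighted so that its empirical process has the long-run covariance.

The ordered sample is typically asymptotically singular with respect to an i.i.d. sample, so this is not a consequence of the usual couplings. The blocking method (Yu [21]) does produce nearly independent observations. It keeps only about $n/\log n$ of them under geometric mixing, and a smaller power of $n$ under polynomial mixing.

The closest result for time series is due to Neumann [15], who coupled kernel density estimators based on dependent and on independent data. Grama and Neumann [3] proved asymptotic equivalence of nonparametric autoregression and regression. For finite Markov chains, a statement of our type follows from the classical local limit theorem.

Our methods are closer to work on permuted independent data. Han and Niles-Weed [6] bounded the distance of a permuted product measure from an i.i.d. law, and Lemma A.2 below is their argument with a different reference measure. Chaos expansions of symmetrized likelihood ratios appear in the broken sample problem (Bai and Hsing [1], Jiao, Wu and Xu [13]) and in Harchaoui, Liu and Pal [7]. To our knowledge, no earlier result covers all symmetric statistics of a weakly dependent sequence on a general state space.

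Section 2 defines the transfer property and derives its consequences. Section 3 establishes it for approximable time series observed with error, and Section 4 treats time series observed without error. Section 5 contains applications. The proofs are in the Appendix.

## 2. The transfer property

The observations take values in a Polish space $S$ and have marginal law $P$. Let $L_0^2$ be the space of centered functions in $L^2(P)$, with orthonormal basis $\{\varphi_i\}$. We write $\|\cdot\|_{\mathcal L}$ and $\|\cdot\|_{\mathcal S}$ for the operator and Hilbert–Schmidt norms, and $\|\mu\|_{TV}=\sup_{|F|\le1}\int F\,d\mu$. For $y\in S^N$ put
$$
Z_N(\phi)=N^{-1/2}\sum_{i=1}^N\phi(y_i),\qquad \phi\in L_0^2 .
$$
We regard $Z_N=(Z_N(\varphi_i))_i$ as an element of $\mathbb R^\infty$. Under $P^N$ it converges in distribution to a sequence $Z$ of independent standard normal variables. Set $Z(\phi)=\sum_i\langle\phi,\varphi_i\rangle Z_i$.

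The *long-run covariance operator* of a stationary sequence $\{Y_t\}$ is the self-adjoint operator on $L_0^2$ defined by
$$
\langle\Sigma\phi,\phi\rangle=\sum_{h\in\mathbb Z}\operatorname{Cov}(\phi(Y_0),\phi(Y_h)). \tag{2.1}
$$
It acts on functions of an observation, and equals $\mathrm{Id}$ for independent data.

Call a bounded nonnegative operator $\Sigma$ *admissible* if it is invertible and $\Sigma-\mathrm{Id}$ is Hilbert–Schmidt. By the Feldman–Hájek theorem [2], the laws $N(0,\Sigma)$ and $N(0,\mathrm{Id})$ on $\mathbb R^\infty$ are equivalent if $\Sigma$ is admissible, and singular otherwise. In the first case, $\Lambda_\Sigma>0$ denotes the density of the former with respect to the latter.

**Definition 2.1.** Let $\Sigma$ be admissible. Samples $\mathbf Y_n$ of sizes $N=N_n\to\infty$ have the *transfer property with covariance $\Sigma$* if the following holds along every subsequence. Whenever $F_n:S^N\to[-1,1]$ are symmetric and $(F_n,Z_N)\to(F,Z)$ in distribution under $P^N$, we have
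$$
EF_n(\mathbf Y_n)\to E[F\Lambda_\Sigma(Z)].
$$

The next result is a form of Le Cam's first and third lemmas ([18], Chapter 6).

**Proposition 2.1.** *Suppose the transfer property holds. Let $A_n$ be symmetric events and $T_n$ symmetric statistics.*

*(a) $\Pr(\mathbf Y_n\in A_n)\to0$ if and only if $P^N(A_n)\to0$. In particular, $T_n=O_P(a_n)$ holds for the dependent data if and only if it holds for i.i.d. data, and likewise for $o_P(a_n)$.*

*(b) If $(T_n,Z_N)\to(T,Z)$ in distribution under $P^N$, then $T_n(\mathbf Y_n)$ converges in distribution to the law $B\mapsto E[1\{T\in B\}\Lambda_\Sigma(Z)]$.*

Thus the conditional law of $T$ given $Z$ is retained, and $Z$ is given covariance $\Sigma$. A limit that is independent of $Z$ does not change.

Admissibility cannot be dispensed with.

**Proposition 2.2.** *Suppose $Z_N(\mathbf Y_n)\to N(0,\Sigma)$ in distribution, with $\Sigma$ bounded. If $P^N(A_n)\to0$ implies $\Pr(\mathbf Y_n\in A_n)\to0$ for all symmetric $A_n$, then $\Sigma$ is admissible.*

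Approximability alone is not enough either. Let $Y_t=Y_{t-1}/2+\varepsilon_t$, with $\varepsilon_t$ uniform on $\{0,1/2\}$. The sample contains pairs $(x,\,2x\bmod1)$, which almost surely do not occur in an i.i.d. sample. Some condition on densities is needed, and measurement error is the simplest source of one.

## 3. Approximable time series observed with error

Recall from [10] that a Hilbert space valued sequence $X_t=f(\varepsilon_t,\varepsilon_{t-1},\ldots)$, with i.i.d. $\varepsilon_t$ and $E\|X_0\|^2<\infty$, is *$L^2$–$m$-approximable* if
$$
\sum_{m\ge1}\bigl(E\|X_m-X_m^{(m)}\|^2\bigr)^{1/2}<\infty .
$$
Here $X_m^{(m)}$ is computed with $\varepsilon_0,\varepsilon_{-1},\ldots$ replaced by independent copies.

Let $\{X_t\}$ be a stationary sequence that is not observed directly. Given $\{X_t\}$, the observations $Y_t$ are independent, and $Y_t$ has density $q(X_t,\cdot)$ with respect to its marginal law $P$. Put
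$$
u_t=q(X_t,\cdot)-1,\qquad M=E[u_0\otimes u_0],\qquad M_n=\frac1n\sum_{t=1}^n u_t\otimes u_t .
$$

**Theorem 3.1.** *Suppose $q>0$ and $\{u_t\}$ is $L^2$–$m$-approximable in $L_0^2$. Then $\|M\|_{\mathcal L}<1$, the operator (2.1) is admissible, and $\mathbf Y_n=(Y_1,\ldots,Y_n)$ has the transfer property with covariance $\Sigma$.*

*Moreover, for every $n$, every symmetric event $A$, and all $x>0$ and $\theta\in(0,1)$,*
$$
\Pr(\mathbf Y_n\in A)\le e^{x/(2-2\theta)}P^n(A)^{1/2}+\frac Vx+\Pr(\|M_n\|_{\mathcal L}>\theta), \tag{3.1}
$$
*where $V=E\|u_0\|^2+\sum_{h\in\mathbb Z}|E\langle u_0,u_h\rangle|<\infty$.*

The last term of (3.1) tends to zero if $\theta>\|M\|_{\mathcal L}$. No mixing condition is imposed on $\{X_t\}$.

**Example 3.1 (Curves measured with error).** Let $\{X_t\}$ be $L^2$–$m$-approximable in $L^2[0,1]$ and uniformly bounded. In the *sparse design*, $Y_t$ consists of points $U_{tj}$ and values $X_t(U_{tj})+\sigma\xi_{tj}$, $j\le m_t$. The $m_t$ are i.i.d. and bounded, the $U_{tj}$ are i.i.d. with a bounded density, and the $\xi_{tj}$ are standard normal. All these variables are independent of each other and of the curves. In the *white noise design* we observe $dY_t(s)=X_t(s)\,ds+\sigma\,dW_t(s)$, with independent Wiener processes $W_t$. We show that Theorem 3.1 applies to both, for every $\sigma>0$.

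Given the design, we observe $a(X_t)$ plus standard Gaussian noise, where $a$ is linear and $\|a(X_t)\|\le K$. Averaging over the design, $E\|a(x)-a(x')\|^2\le C\|x-x'\|^2$. Let $G_a(y)=\exp(\langle a,y\rangle-\|a\|^2/2)$ be the density of the shifted noise. For a fixed design put $p=EG_{a(X_0)}$ and $\bar a=Ea(X_0)$. Jensen's inequality gives $p\ge e^{-K^2/2}G_{\bar a}$. Integrating against the noise law, $\int G_aG_b/G_{\bar a}=e^{\langle a-\bar a,b-\bar a\rangle}$. Hence, for $\|a\|,\|b\|\le K$,
$$
\int\frac{(G_a-G_b)^2}{p}\le e^{K^2/2}\sum_{k\ge1}\frac{\|(a-\bar a)^{\otimes k}-(b-\bar a)^{\otimes k}\|^2}{k!}\le C\|a-b\|^2. \tag{3.2}
$$
So $x\mapsto q(x,\cdot)\in L^2(P)$ is bounded and Lipschitz on the range of the curves, and $\{u_t\}$ is $L^2$–$m$-approximable. Clearly $q>0$.

## 4. Time series observed without error

Now let the stationary sequence $\{X_t\}$ itself be observed. For finite $A\subset\mathbb Z$, let $\ell_A$ be the density of $X_A=(X_t)_{t\in A}$ with respect to $P^A$, and put $r_h=\ell_{\{0,h\}}-1$. Let $\beta(h)$ be the coefficient of absolute regularity. Thus $2\beta(h)$ is the total variation norm of the difference between the joint law of $(X_t)_{t\le0}$ and $(X_t)_{t\ge h}$ and the product of their laws.

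**Assumption 4.1.** There are $\kappa\in(0,1/6]$ and $K\ge1$ such that:

(i) $\beta(h)\le Kh^{-1/\kappa}$ and $\|r_h\|_2\le Kh^{-1-\kappa}$ for $h\ge1$;

(ii) $\|\ell_A\|_{p_k}\le K^k$ whenever $|A|=k\ge3$, where $1/p_k=1-1/k-\kappa$.

Note that $1<p_k\le2$. By (i), the operator $\Sigma=\mathrm{Id}+\sum_{h\ge1}(r_h+r_h^*)$ differs from $\mathrm{Id}$ by a Hilbert–Schmidt operator. It is therefore admissible exactly when it is injective.

Write $Q_J$ for the law of $X_J$ arranged in uniformly random order.

**Theorem 4.1.** *Let Assumption 4.1 hold and let $d\ge1$ be an integer. There are sets $J_n\subset\{1,\ldots,n\}$, depending only on $n$, $d$ and $\kappa$, such that $|J_n|\sim n/(12d)$ and*
$$
\limsup_{n\to\infty}\bigl\|Q_{J_n}-P^{|J_n|}\bigr\|_{TV}\le Cd^{-\kappa}.
$$
*The constant $C$ depends only on $K$ and $\kappa$, and the convergence is uniform over all sequences with these constants.*

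So any method designed for independent data can be run on a fixed proportion of the time series, at an arbitrarily small cost in error probability. If we allow the reweighting by $\Lambda_\Sigma$, almost the whole sample can be used.

**Theorem 4.2.** *Let Assumption 4.1 hold. If $\Sigma$ is injective, there are nonrandom sets $J_n\subset\{1,\ldots,n\}$ with $|J_n|/n\to1$ such that $X_{J_n}$ has the transfer property with covariance $\Sigma$. If $\Sigma$ is not injective, the conclusion of Proposition 2.1(a) fails for every such sequence of sets.*

Here the sets may depend on the law of the process. For Markov chains, rates of convergence transfer without omitting any observations.

**Theorem 4.3.** *Let $\{X_t\}$ be a stationary Markov chain with $\ell_{\{0,1\}}>0$. Let $q_h$ be the conditional density of $X_0$ given $(X_{-h},X_h)$, with respect to $P$, and put $v(h)=E\|q_h-1\|^2$. If $\sum_{j\ge0}v(2^j)<\infty$, then for symmetric events*
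$$
P^n(A_n)\to0\quad\Longrightarrow\quad\Pr\bigl((X_1,\ldots,X_n)\in A_n\bigr)\to0 .
$$

The examples use two facts about a Markov chain with $0<\ell_{\{0,1\}}\in L^2$. First, its transition operator $R$ on $L_0^2$ is compact. Positivity excludes $\|R\phi\|=\|\phi\|$ for $\phi\ne0$, so $\|R\|_{\mathcal L}<1$. Hence $2\beta(h)\le\|r_h\|_2$ decays geometrically. Second, with $\psi=(\mathrm{Id}-R)^{-1}\phi$ we have $\langle\Sigma\phi,\phi\rangle=\|\psi\|^2-\|R\psi\|^2$, so $\Sigma$ is injective.

**Example 4.1 (Functional autoregression).** Let $X_t=\Psi(X_{t-1})+\varepsilon_t$ be stationary, with $\Psi$ linear and $\varepsilon_t$ i.i.d. Gaussian. Let $\rho$ be the correlation operator between the standardized principal component scores of $X_1$ and of $X_0$. Its singular values are the canonical correlations. Suppose $\rho$ is Hilbert–Schmidt and $s=\|\rho\|_{\mathcal L}<1$. Then Theorems 4.1–4.3 apply.

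Indeed, the lag $h$ correlation operator is $\rho^h$. The standardized scores of $X_A$, $|A|=k$, have a covariance with eigenvalues $1+\mu_j$, where
$$
\sum_j\mu_j^2\le Ck,\qquad \mu_j\le\min\Bigl\{(k-1)s,\frac{2s}{1-s}\Bigr\},\qquad 1+\mu_j\ge\frac{1-s}{1+s}.
$$
The second bound is Schur's test, and the third is the lower bound on the spectral density. A Gaussian integral gives
$$
\|\ell_A\|_p^p=\prod_j(1+\mu_j)^{-(p-1)/2}\bigl(1-(p-1)\mu_j\bigr)^{-1/2}.
$$
Since $p_k-1\le1/(k-1)+4\kappa$, we have $(p_k-1)\mu_j\le(1+s)/2$ for small $\kappa$. The linear terms in the logarithm of the product cancel, which proves (ii). The same formula with $k=p=2$ shows that $\ell_{\{0,1\}}\in L^2$, and (i) follows. Finally, $1+v(h)=\prod_j(1-s_j^2)^{-1}$, where the $s_j$ are the canonical correlations of $X_0$ and $(X_{-h},X_h)$. By the lower bound on $1+\mu_j$, they are bounded away from 1 and satisfy $\sum_js_j^2\le C\|\rho^h\|_{\mathcal S}^2$. So $v(h)$ decays geometrically.

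**Example 4.2 (Nonlinear models).** Let $\Psi$ instead be any measurable map that is bounded in the Cameron–Martin norm of the Gaussian innovations. By (3.2), the transition densities of a stationary solution are positive and uniformly bounded in $L^2(P)$. Integrating out the variables from last to first gives $\|\ell_A\|_2\le K^{|A|}$, so Theorems 4.1 and 4.2 apply.

The Markov property is not needed for Assumption 4.1. It holds whenever $\ell_A\le C^{|A|}$ and $\beta(h)=O(h^{-6})$, because then $\|r_h\|_2^2\le2C^2\beta(h)$.

**Example 4.3 (A parity obstruction).** Let $X_t=V_t+V_{t-1}\bmod2$, with $V_t$ i.i.d. Bernoulli$(1/3)$. Assumption 4.1 holds and $\Sigma$ is injective. The sum $X_1+\cdots+X_n$ is odd with probability $4/9$. For i.i.d. data its parity is asymptotically a fair coin independent of $Z$. Hence the full sample does not have the transfer property, and some observations must be omitted in Theorem 4.2.

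## 5. Principal components, regression and the long-run variance

**Rates.** Hall, Müller and Wang [5] obtained the rates $n^{-1/2}$ for eigenvalues and $n^{-2/5}$ for twice differentiable eigenfunctions of independent, sparsely observed curves. Their estimators are symmetric. In the setting of Example 3.1, the same estimators therefore have the same rates for dependent curves, whenever the marginal law satisfies the assumptions of [5].

The regression estimator of Yao, Müller and Wang [20] is covered in the same way, by treating regressor and response as one curve. The authors of [10] note that they could not use the theorems underlying that estimator, because these assume independence.

For fully observed regressors from Example 4.1 and independent i.i.d. errors $e_t$, the chain $(X_t,e_t)$ satisfies Theorem 4.3. Hence the optimal rate of Hall and Horowitz [4] for the slope function holds in probability, with the same truncation level as for independent data.

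**Limit laws.** The long-run variance and whitening by windowing are the two ends of one formula.

**Corollary 5.1.** *Suppose the transfer property holds. Let $T_n$ be symmetric, with $T_n=Z_N(\phi_n)+o_P(1)$ under $P^N$. Suppose the $\phi_n$ satisfy Lindeberg's condition, $\|\phi_n\|\to\tau$, and $\phi_n\to\phi$ weakly in $L_0^2$. Then*
$$
T_n(\mathbf Y_n)\to N\bigl(0,\ \tau^2+\langle(\Sigma-\mathrm{Id})\phi,\phi\rangle\bigr)\quad\text{in distribution.}
$$

*Proof.* Under $P^N$ the joint limit is $T=Z(\phi)+W$, where $W\sim N(0,\tau^2-\|\phi\|^2)$ is independent of $Z$. Apply Proposition 2.1(b). ∎

For a root-$n$ estimator, $\phi_n=\phi$ and we obtain the long-run variance. For a local smoother, $\phi=0$ and nothing changes. The linearization has to be checked only for independent data.

Similarly, under the transfer property every countable $P$-Donsker class is a Donsker class for the dependent data, with covariance $\Sigma$. Asymptotic equicontinuity transfers by Proposition 2.1(a), and the finite-dimensional distributions by Proposition 2.1(b).

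Our results concern convergence in probability and in distribution. They do not cover statistics that use the order of the data, such as the change point test of [10].

## Appendix

Throughout, $C$ denotes a constant that may change from line to line, and $\operatorname{Sym}$ denotes averaging over all permutations of the arguments of a function.

### A.1. Proofs of the results of Section 2

**Proof of Proposition 2.1.** If $P^N(A_n)\to0$, take $F_n=1_{A_n}$ and $F=0$. Conversely, suppose $\Pr(\mathbf Y_n\in A_n)\to0$. By tightness, every subsequence has a further one along which $(1_{A_n},Z_N)$ converges under $P^N$ to some $(F,Z)$. Then $E[F\Lambda_\Sigma(Z)]=0$, so $F=0$, and $P^N(A_n)\to0$ along it. Next, $T_n=O_P(a_n)$ is equivalent to $T_n=o_P(c_na_n)$ for every $c_n\to\infty$. For (b), take $F_n=f(T_n)$ with $f$ bounded and continuous. ∎

**Proof of Proposition 2.2.** If $\Sigma$ is not admissible, there is a compact set $D\subset\mathbb R^\infty$ that has measure greater than $1/2$ under $N(0,\Sigma)$ and measure zero under $N(0,\mathrm{Id})$. Let $D_j$ be its closed $1/j$-neighborhood. If $j(n)\to\infty$ slowly enough, the symmetric events $\{Z_N\in D_{j(n)}\}$ have $P^N$-probability tending to zero. Their probability under the law of $\mathbf Y_n$ is at least $1/2-o(1)$. ∎

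We also need the transfer property in total variation form.

**Lemma A.1.** *Let $Q_n$ be the law of $\mathbf Y_n$ in random order. For bounded continuous $\lambda$ on $\mathbb R^\infty$ put*
$$
\Delta(\lambda)=\limsup_n\|Q_n-\lambda(Z_N)P^N\|_{TV}.
$$
*The transfer property implies $\Delta(\lambda)\le E|\Lambda_\Sigma(Z)-\lambda(Z)|$. Conversely, it holds if $\Delta(\lambda_j)\to0$ for some bounded continuous $\lambda_j$ with $E|\Lambda_\Sigma(Z)-\lambda_j(Z)|\to0$.*

*Proof.* Both measures are symmetric, so the norm is attained by a symmetric $F_n$. Pass to a subsequence along which the upper limit is attained and $(F_n,Z_N)$ converges. The norm then tends to $E[F(\Lambda_\Sigma-\lambda)(Z)]$. Conversely, for $F_n$ as in Definition 2.1,
$$
\limsup_n|EF_n(\mathbf Y_n)-E[F\Lambda_\Sigma(Z)]|\le\Delta(\lambda_j)+E|\Lambda_\Sigma(Z)-\lambda_j(Z)|.\qquad∎
$$

### A.2. Proof of Theorem 3.1

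For $u_1,\ldots,u_N\in L_0^2$ write
$$
g_N=N^{-1/2}\sum_iu_i,\qquad M_N=N^{-1}\sum_iu_i\otimes u_i,\qquad L_N=\operatorname{Sym}\prod_i(1+u_i(y_i)).
$$
If the $1+u_i$ are densities, $L_N$ is the density of independent observations from them, put in random order.

**Lemma A.2** (after Han and Niles-Weed [6]). *If $\|M_N\|_{\mathcal L}\le\theta<1$, then*
$$
\|L_N\|_2^2\le\exp\Bigl\{\frac{\|g_N\|^2+\operatorname{tr}M_N}{1-\theta}\Bigr\}.
$$

*Proof.* Put $v_i=1+u_i$. Let $\zeta$ be a circular complex Gaussian vector with $E\zeta_i\bar\zeta_j=\langle v_i,v_j\rangle$. By Wick's formula and the arithmetic–geometric mean inequality,
$$
N!\,\|L_N\|_2^2=\operatorname{perm}(\langle v_i,v_j\rangle)=E\prod_i|\zeta_i|^2\le E\Bigl(\frac1N\sum_i|\zeta_i|^2\Bigr)^N .
$$
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\tilde M=N^{-1}\sum v_i\otimes v_i$. The average on the right is distributed as $\sum\lambda_j\omega_j$, with independent standard exponential $\omega_j$. Its $N$th moment is $N!$ times the sum of all monomials of degree $N$ in the $\lambda_j$.

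For $c\in\mathbb R$ and $\phi\in L_0^2$,
$$
\langle\tilde M(c+\phi),c+\phi\rangle=c^2+\frac{2c\langle g_N,\phi\rangle}{\sqrt N}+\langle M_N\phi,\phi\rangle
\le c^2\Bigl(1+\frac{\|g_N\|^2}{N(1-\theta)}\Bigr)+\|\phi\|^2 .
$$
Hence $1\le\lambda_1\le1+\|g_N\|^2/(N(1-\theta))$. The min–max principle gives $\lambda_2\le\theta$, and $\sum_{j\ge2}\lambda_j\le\operatorname{tr}\tilde M-1=\operatorname{tr}M_N$. Therefore
$$
\|L_N\|_2^2\le\lambda_1^N\prod_{j\ge2}(1-\lambda_j)^{-1},
$$
and it remains to use $-\log(1-x)\le x/(1-\theta)$ on $[0,\theta]$. ∎

**Lemma A.3.** *Suppose that, given some $\sigma$-algebra, the $N$ observations in $\mathbf Y_n$ are independent with densities $1+u_i$, where $u_i=u_{n,i}\in L_0^2$. Suppose $g_N\to N(0,\Gamma)$ in distribution in $L_0^2$. Suppose also that, in probability,*
$$
\|M_N-M\|_{\mathcal S}\to0,\qquad \operatorname{tr}M_N\to\operatorname{tr}M<\infty,\qquad \max_i\|u_i\|^2/N\to0,
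$$
*where $M$ is nonrandom and $\|M\|_{\mathcal L}<1$. Then the transfer property holds with covariance $\mathrm{Id}-M+\Gamma$.*

*Proof.* Fix $F_n$ and $F$ as in Definition 2.1. Suppose first that the $u_i$ are nonrandom and $g_N\to g$.

*Step 1: the norm of $L_N$.* Give symmetric tensors the commutative product $a\cdot b=\operatorname{Sym}(a\otimes b)$, for which $\|a\cdot b\|\le\|a\|\|b\|$. Let $e_k$ be the $k$th elementary symmetric polynomial of $u_1,\ldots,u_N$ in this product. Then
$$
L_N=\sum_{k=0}^N\binom Nk^{-1}\sum_{|B|=k}e_k(y_B).
$$
The summands are orthogonal, so
$$
\|L_N\|_2^2=\sum_k\binom Nk^{-1}\|e_k\|^2. \tag{A.1}
$$
Newton's identities express $e_k$ through the power sums $\pi_j=\sum_iu_i^{\otimes j}$. We have $N^{-1/2}\pi_1\to g$ and $N^{-1}\pi_2\to M$. For $j\ge3$,
$$
N^{-j/2}\|\pi_j\|\le\operatorname{tr}M_N\,\bigl(\max_i\|u_i\|^2/N\bigr)^{(j-2)/2}\to0 .
$$
Thus $N^{-k/2}e_k\to a_k$, where $\sum a_kz^k=\exp(gz-Mz^2/2)$ as a formal series.

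Choose $r>1$ with $r^2\|M\|_{\mathcal L}<1$. Lemma A.2 and (A.1), applied to the $ru_i$, show that the $k$th term of (A.1) is at most $Cr^{-2k}$ for large $n$. Hence
$$
\|L_N\|_2^2\to\sum_kk!\,\|a_k\|^2<\infty .
$$

*Step 2: the limit.* Let $\Lambda^g$ be the function of $Z$ whose Wiener chaos kernels are the $a_k$ (see [12]). Then $E(\Lambda^g)^2=\sum k!\|a_k\|^2$. With $\mathcal E(\phi)=\exp(Z(\phi)-\|\phi\|^2/2)$,
$$
E[\Lambda^g\mathcal E(\phi)]=\sum_k\langle a_k,\phi^{\otimes k}\rangle=\exp\bigl(\langle g,\phi\rangle-\langle M\phi,\phi\rangle/2\bigr).
$$
This Laplace transform identifies $\Lambda^g$ as the density of $N(g,\mathrm{Id}-M)$.

For bounded $\phi\in L_0^2$ put $\mathcal E_N(\phi)=\prod_i(1+\phi(y_i)/\sqrt N)$. In $L^2(P^N)$,
$$
\langle L_N,\mathcal E_N(\phi)\rangle=\prod_i\Bigl(1+\frac{\langle u_i,\phi\rangle}{\sqrt N}\Bigr)\to E[\Lambda^g\mathcal E(\phi)],
$$
$$
\langle\mathcal E_N(\phi),\mathcal E_N(\phi')\rangle=\Bigl(1+\frac{\langle\phi,\phi'\rangle}N\Bigr)^N\to E[\mathcal E(\phi)\mathcal E(\phi')].
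$$
Together with Step 1 this gives, for every finite linear combination,
$$
\Bigl\|L_N-\sum_lc_l\mathcal E_N(\phi_l)\Bigr\|_2\to\Bigl\|\Lambda^g-\sum_lc_l\mathcal E(\phi_l)\Bigr\|_2 .
$$
The right side can be made arbitrarily small, because these exponentials span a dense subspace.

Under $P^N$, $\mathcal E_N(\phi)$ is bounded in $L^2$ and differs from $\exp(Z_N(\phi)-\|\phi\|^2/2)$ by $o_P(1)$. So $\langle F_n,\mathcal E_N(\phi)\rangle\to E[F\mathcal E(\phi)]$. We conclude that
$$
EF_n(\mathbf Y_n)=\langle F_n,L_N\rangle\to E[F\Lambda^g].
$$

*Step 3: random densities.* By Skorokhod's theorem we may realize the arrays so that all four convergences in the hypothesis hold almost surely. Apply Step 2 conditionally, and then dominated convergence. The mixture of $N(g,\mathrm{Id}-M)$ over $g\sim N(0,\Gamma)$ is $N(0,\mathrm{Id}-M+\Gamma)$. This covariance is admissible, since $M$ and $\Gamma$ are trace class and $\|M\|_{\mathcal L}<1$. ∎

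**Proof of Theorem 3.1.** We have $\langle M\phi,\phi\rangle=\operatorname{Var}E[\phi(Y_0)\mid X_0]\le\|\phi\|^2$. Equality forces $\phi(Y_0)$ to be constant given $X_0$, and then $\phi=0$ because $q>0$. As $M$ is compact, $\|M\|_{\mathcal L}<1$.

A centered $L^2$–$m$-approximable sequence in a separable Hilbert space satisfies the central limit theorem with covariance $\Gamma=\sum_hE[u_0\otimes u_h]$ (Horváth, Kokoszka and Reeder [11]). The other hypotheses of Lemma A.3 follow from the ergodic theorem and $E\|u_0\|^2<\infty$. For $h\ne0$,
$$
\operatorname{Cov}(\phi(Y_0),\phi(Y_h))=E[\langle u_0,\phi\rangle\langle u_h,\phi\rangle],
$$
so $\mathrm{Id}-M+\Gamma$ is the operator (2.1).

Since $u_0$ and $u_h^{(h)}$ are independent for $h\ge1$, we have $E\langle u_0,u_h\rangle=E\langle u_0,u_h-u_h^{(h)}\rangle$, and so $V<\infty$. Also $E(\|g_n\|^2+\operatorname{tr}M_n)\le V$. On the event where $\|g_n\|^2+\operatorname{tr}M_n\le x$ and $\|M_n\|_{\mathcal L}\le\theta$, apply Lemma A.2 and the Cauchy–Schwarz inequality conditionally on $\{X_t\}$. Markov's inequality then gives (3.1). ∎

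### A.3. Proofs of the results of Section 4

The idea is that i.i.d. observations already present in a permuted sample conceal the dependence within a short block. We replace blocks one at a time, as in Lindeberg's method.

Fix a finite partition of $S$. To *resample* an observation is to replace it by an independent draw from $P$ conditioned on its cell. Let $\Pi$ be the corresponding conditional expectation, acting on each argument of a function. For the trivial partition, resampling produces i.i.d. observations and $\Pi r_h=0$.

**Lemma A.4.** *Let Assumption 4.1 hold. Consider independent blocks distributed as $X_{A_1},X_{A_2},\ldots$, with $N$ observations in all, together with $m$ further i.i.d. observations independent of the blocks. Suppose $|A_j|\le b\le m^\kappa/(8eK)$, and distinct points of the same $A_j$ are at least $d$ apart. Resampling all the blocks changes the law of the randomly permuted sample by at most*
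$$
\frac{CN}m\Bigl(\sum_{h\ge d}\|r_h-\Pi r_h\|_2+b^2m^{-3\kappa}\Bigr)
$$
*in total variation, where $C$ depends only on $K$ and $\kappa$.*

*Proof.* The other blocks are independent of the block $X_A$ being resampled and of the $m$ extra observations. It therefore suffices to prove the bound for this one block, with $|A|$ in place of $N$. The distance is then the $L^1$ norm of $\operatorname{Sym}(\ell_A-\Pi\ell_A)$, symmetrized over $m'=m+|A|$ variables.

Use Hoeffding's decomposition
$$
\ell_A=\sum_{B\subset A}\chi_B,\qquad \chi_B=\sum_{B'\subset B}(-1)^{|B\setminus B'|}\ell_{B'} .
$$
Here $\chi_\emptyset=1$, $\chi_{\{t\}}=0$ and $\chi_{\{t,t+h\}}=r_h$. For $|B|=k\ge3$ we have $\|\chi_B\|_{p_k}\le(2K)^k$, since each $\ell_{B'}$ is a conditional expectation of $\ell_B$.

The function $w_B=\chi_B-\Pi\chi_B$ has mean zero in each argument. Its symmetrization over $m'$ variables is thus a completely degenerate $U$-statistic of order $k=|B|$. For martingale differences and $1\le p\le2$, von Bahr and Esseen [19] proved $E|\sum D_i|^p\le2\sum E|D_i|^p$. Apply this $k$ times, each time to the largest remaining index. The $L^p$ norm of the $U$-statistic is then at most
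$$
2^k\binom{m'}k^{1/p-1}\|w_B\|_p .
$$

For $k=2$ take $p=2$. Each lag occurs at most $|A|$ times, so the pairs contribute at most $C|A|m^{-1}\sum_{h\ge d}\|r_h-\Pi r_h\|_2$.

For $k\ge3$ take $p=p_k$. Use $\binom{m'}k\ge(m/k)^k$ and $\binom{|A|}k\le(|A|/b)(eb/k)^k$. These terms contribute at most
$$
\frac{2|A|}b\sum_{k\ge3}\Bigl(\frac{4eKb}k\Bigr)^k\Bigl(\frac km\Bigr)^{1+\kappa k}
\le\frac{2|A|}{bm}\sum_{k\ge3}k\,(4eKbm^{-\kappa})^k
\le\frac{C|A|}m\,b^2m^{-3\kappa}.\qquad∎
$$

Fix $\gamma$ with $\kappa/(1+\kappa)<\gamma<\kappa$. By the definition of $\beta$, a block that starts at least $h$ time units after all earlier blocks can be made independent of them at a cost of $2\beta(h)$ in total variation.

**Proof of Theorem 4.1.** We build $J_n$ in stages, with each stage concealed by the next, smaller one. Put
$$
m=\lfloor n/(16d)\rfloor,\qquad L=\lfloor\tfrac14\log_2m\rfloor,\qquad m_i=\lceil m4^{-i}\rceil,\qquad d_i=d2^i\quad(0\le i\le L).
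$$
Then $\sqrt m\le m_L\le5\sqrt m$. Let $b_i=\lfloor m_i^\gamma\rfloor$ for $i<L$, and $b_L=1$.

Stage $i$ consists of $m_i$ time points, divided into $\lceil m_i/b_i\rceil$ blocks of at most $b_i$ points. Each block is an arithmetic progression with step $d_i$ and follows an unused stretch of length $b_id_i$. The stage occupies at most $4m_id_i\le8md2^{-i}$ time units, so all stages fit into $\{1,\ldots,n\}$. Their union $J_n$ has $\sum m_i\sim4m/3\sim n/(12d)$ elements.

Making all blocks independent costs at most
$$
C\sum_{i<L}m_i^{1-\gamma-\gamma/\kappa}+Cm_L2^{-L/\kappa}=o(1),
$$
because $\gamma(1+1/\kappa)>1$ and $1/\kappa\ge6$. Stage $L$ is then an i.i.d. sample.

For $i=L-1,\ldots,0$ in turn, replace stage $i$ by i.i.d. observations. To do so, apply Lemma A.4 with the trivial partition, using the $m_{i+1}\ge m_i/4$ observations of stage $i+1$ as the extra ones. The condition on $b_i$ holds for large $n$, since $\gamma<\kappa$. The total cost is at most
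$$
C\sum_{i<L}\bigl((d2^i)^{-\kappa}+m_i^{2\gamma-3\kappa}\bigr)\le Cd^{-\kappa}+o(1).
$$
All these bounds depend on the process only through $K$ and $\kappa$. ∎

**Proof of Theorem 4.2.** Suppose $\Sigma$ is injective, and fix $d\ge2$. In the last $\lfloor n/d\rfloor$ time points, place the set given by Theorem 4.1 with parameter $d$. Call it the *reserve*. Its size is asymptotic to $n/(12d^2)$.

Fill the earlier time points with blocks of $b=\lfloor n^\gamma\rfloor$ consecutive observations, each followed by a gap of length $\lfloor n^{\gamma'}\rfloor$. Here $\gamma'<\gamma$ is chosen so that $\gamma+\gamma'/\kappa>1$. Let $J_n^d$ be the union of the blocks and the reserve, and $N=|J_n^d|$. Then $\liminf N/n\ge1-1/d$. The reserve forms a proportion of $J_n^d$ that tends to some $\eta_d>0$, and $\eta_d\to0$ as $d\to\infty$.

We modify the permuted sample three times.

1. Make the blocks and the reserve mutually independent. The cost is $O(n^{1-\gamma-\gamma'/\kappa})=o(1)$.
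2. Replace the reserve by i.i.d. observations. By Theorem 4.1 the cost is $Cd^{-\kappa}+o(1)$.
3. Resample the blocks with a partition so fine that $\sum_h\|r_h-\Pi r_h\|_2\le d^{-3}$. Such a partition exists by martingale and dominated convergence. By Lemma A.4 the cost is $C/d+o(1)$.

Given the cells of the block observations, the modified observations are independent. Their densities are $1+u_t$, where $u_t=0$ in the reserve and $\langle u_t,\phi\rangle=\Pi\phi(X_t)$ in the blocks. The $u_t$ are bounded and lie in a fixed finite-dimensional space. The blocks are independent and have length $o(\sqrt n)$. The weak law of large numbers and Lindeberg's theorem give, on $L_0^2$,
$$
M_N\to(1-\eta_d)\Pi\quad\text{in probability},\qquad g_N\to N\bigl(0,(1-\eta_d)\Pi\Sigma\Pi\bigr)\quad\text{in distribution}.
$$
As $\eta_d>0$, Lemma A.3 applies. The modified sample has the transfer property with covariance
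$$
\Sigma_d=\mathrm{Id}+(1-\eta_d)\Pi(\Sigma-\mathrm{Id})\Pi .
$$

As $d\to\infty$, $\|\Sigma_d-\Sigma\|_{\mathcal S}\to0$. The relative entropy of $N(0,\Sigma_d)$ with respect to $N(0,\Sigma)$ is $\frac12\sum_j(\mu_j-\log(1+\mu_j))$, where the $\mu_j$ are the eigenvalues of $\Sigma^{-1/2}(\Sigma_d-\Sigma)\Sigma^{-1/2}$. It tends to zero, so $\Lambda_{\Sigma_d}\to\Lambda_\Sigma$ in $L^1$.

Choose bounded continuous $\lambda_j$ with $E|\Lambda_\Sigma(Z)-\lambda_j(Z)|\le1/j$. By Lemma A.1 and the three estimates above, there are $\epsilon_d\to0$ such that, for all $j$,
$$
\limsup_n\|Q_{J_n^d}-\lambda_j(Z_N)P^N\|_{TV}\le1/j+\epsilon_d .
$$
Let $d=d(n)\to\infty$ so slowly that $N/n\ge1-2/d$ and this norm is at most $1/j+\epsilon_d+1/d$ for all $j\le d$. The converse part of Lemma A.1 then applies to $J_n=J_n^{d(n)}$.

Now suppose $\Sigma\phi=0$ for some $\phi\ne0$, and let $|J_n|/n\to1$. Then $\sum_{t\le n}\phi(X_t)$ has variance $o(n)$. The sum over the omitted indices also has variance $o(n)$, because the covariances are summable. So $Z_N(\phi)=o_P(1)$ for $X_{J_n}$, whereas it has a nondegenerate normal limit under $P^N$. ∎

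**Proof of Theorem 4.3.** Since $v(1)<\infty$, we have $\ell_{\{0,1\}}\in L^2$, and so $\|R\|_{\mathcal L}<1$.

Let layer $j$ consist of the odd multiples of $2^j$ in $\{1,\ldots,n\}$, and let $\mathcal G_j=\sigma(X_s:s\in2^{j+1}\mathbb Z)$. Given $\mathcal G_j$, the observations in layer $j$ are independent, with densities $1+u_t$ determined by $X_{t\pm2^j}$. Define $g_{n,j}$ and $M_{n,j}$ from these $u_t$ as in Section A.2, and let both be zero if the layer is empty.

Two of the $u_t$ that are $i$ places apart in the layer satisfy $|E\langle u_t,u_{t'}\rangle|\le\|R\|_{\mathcal L}^{i-1}v(2^j)$. Hence
$$
E\operatorname{tr}M_{n,j}\le v(2^j),\qquad E\|g_{n,j}\|^2\le Cv(2^j).
$$
For fixed $j$, the ergodic theorem gives $M_{n,j}\to M^{(j)}=E[u_t\otimes u_t]$. As in the proof of Theorem 3.1, $\|M^{(j)}\|_{\mathcal L}<1$. Also $\|M^{(j)}\|_{\mathcal L}\le v(2^j)\to0$, so we can choose $\theta$ with $\sup_j\|M^{(j)}\|_{\mathcal L}<\theta<1$. The events $B_{n,j}=\{\|M_{n,j}\|_{\mathcal L}>\theta\}$ have probability at most $v(2^j)/\theta$. By dominated convergence, $\sum_j\Pr(B_{n,j})\to0$.

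Let $\xi_j$ be layer $j$ in random order, except that on $B_{n,j}$ it is replaced by a fresh i.i.d. sample. With probability tending to one, $\xi=(\xi_j)_j$ is a rearrangement of $X_1,\ldots,X_n$. The $\xi_i$ with $i>j$ depend only on $\mathcal G_j$ and on independent randomization.

By Jensen's inequality and Lemma A.2, the relative entropy of the law of $\xi_j$ given $\mathcal G_j$, with respect to the i.i.d. law, is at most $(\|g_{n,j}\|^2+\operatorname{tr}M_{n,j})/(1-\theta)$. The chain rule and convexity show that the relative entropy of the law of $\xi$ with respect to $P^n$ is at most
$$
D=C\sum_jv(2^j),
$$
for all $n$. Therefore
$$
\Pr(\xi\in A_n)\le\frac{D+\log2}{\log(1/P^n(A_n))}\to0,
$$
and the theorem follows because $A_n$ is symmetric. ∎

## References

[1] Bai, Z. and Hsing, T. (2005). The broken sample problem. *Probab. Theory Related Fields* **131** 528–552.

[2] Bogachev, V. I. (1998). *Gaussian Measures*. Amer. Math. Soc., Providence.

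[3] Grama, I. G. and Neumann, M. H. (2006). Asymptotic equivalence of nonparametric autoregression and nonparametric regression. *Ann. Statist.* **34** 1701–1732.

[4] Hall, P. and Horowitz, J. L. (2007). Methodology and convergence rates for functional linear regression. *Ann. Statist.* **35** 70–91.

[5] Hall, P., Müller, H.-G. and Wang, J.-L. (2006). Properties of principal component methods for functional and longitudinal data analysis. *Ann. Statist.* **34** 1493–1517.

[6] Han, Y. and Niles-Weed, J. (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.

[7] Harchaoui, Z., Liu, L. and Pal, S. (2024). Asymptotics of discrete Schrödinger bridges via chaos decomposition. *Bernoulli* **30**.

[8] Hart, J. D. (1996). Some automated methods of smoothing time-dependent data. *J. Nonparametr. Stat.* **6** 115–142.

[9] Hörmann, S. and Kidziński, Ł. (2015). A note on estimation in Hilbertian linear models. *Scand. J. Stat.* **42** 43–62.

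[10] Hörmann, S. and Kokoszka, P. (2010). Weakly dependent functional data. *Ann. Statist.* **38** 1845–1884.

[11] Horváth, L., Kokoszka, P. and Reeder, R. (2013). Estimation of the mean of functional time series and a two-sample problem. *J. R. Stat. Soc. Ser. B* **75** 103–122.

[12] Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge Univ. Press.

[13] Jiao, S., Wu, Y. and Xu, J. (2025). The broken sample problem revisited. Preprint.

[14] Jirak, M. (2016). Optimal eigen expansions and uniform bounds. *Probab. Theory Related Fields* **166** 753–799.

[15] Neumann, M. H. (1998). Strong approximation of density estimators from weakly dependent observations by density estimators from independent observations. *Ann. Statist.* **26** 2014–2048.

[16] Robinson, P. M. (1983). Nonparametric estimators for time series. *J. Time Series Anal.* **4** 185–207.

[17] Rubín, T. and Panaretos, V. M. (2020). Sparsely observed functional time series: estimation and prediction. *Electron. J. Stat.* **14** 1137–1210.

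[18] van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.

[19] von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* **36** 299–303.

[20] Yao, F., Müller, H.-G. and Wang, J.-L. (2005). Functional linear regression analysis for longitudinal data. *Ann. Statist.* **33** 2873–2903.

[21] Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. *Ann. Probab.* **22** 94–116.
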